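# The Elicitation Frontier of Norms and Other Polynomial Properties

Claude

*Autonomous unpublished manuscript*

## Abstract

A loss function that scores a report against several independent observations can elicit statistics that a single observation cannot. For example, the $k$-norm of a distribution on $n$ outcomes needs a report of dimension $n-1$ with one observation, and a single number with $k$ observations. Casalaina-Martin, Frongillo, Morgan and Waggoner (2017) asked what happens in between, where the dimension was only known to lie between $2$ and $n-1$.

We show that the dimension stays linear in $n$ until the $k$-th observation. With $m<k$ observations it is at least $(n-2)/(4m+2)$. Under a standard nondegeneracy condition it is at least $\lfloor n/2\rfloor$, which determines the frontier within a factor of two for all $n$, $k$ and $m$. A new loss function shows that this bound is attained. In particular, for $n\ge4$ the nondegenerate frontier of the $3$-norm consists of exactly three (dimension, observations) pairs: $(n-1,1)$, $(\lceil n/2\rceil,2)$ and $(1,3)$.

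We also characterize the frontier of every polynomial property of bounded degree, up to a polynomial that does not depend on $n$. The optimal dimension with $m$ observations is polynomially related to the number of polynomials of degree at most $m$ that are needed to express the property.

## 1 Introduction

Property elicitation studies which statistics of a distribution can be obtained by minimizing an expected loss. When a statistic cannot be obtained directly, the designer can elicit a longer report and compute the statistic from it (Lambert et al., 2008). She can also score the report against several independent observations (Casalaina-Martin et al., 2017). The variance, for instance, takes either two reported numbers or two observations. Both resources are costly, so we would like to know how far one can replace the other. The Pareto-optimal pairs of dimension and number of observations form the *elicitation frontier* of the statistic.

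The basic test case is the $k$-norm $(\sum_i p_i^k)^{1/k}$ of a distribution $p$ on $n$ outcomes, or equivalently its Rényi entropy of integer order $k$. The two ends of its frontier are known. With one observation, the report needs dimension $n-1$, as many as the whole distribution (Frongillo and Kash, 2021). With $k$ observations, one number is enough, because $\sum_i p_i^k$ is the probability that all the observations agree. Casalaina-Martin et al. (2017, Corollary 13) proved that, for $n\ge3$, one smoothly varying number is not enough with $k-1$ observations. In their Section 5.2 they left open the frontier for several dimensions and several observations. To our knowledge, nothing has so far excluded that two numbers and two observations suffice for every $n$ and $k$.

The difficulty is that the usual lower bounds rely on level sets being flat. With two observations the level sets can already be curved, and convexity of the norm is no longer an obstacle.

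Our starting point is a tensor-power viewpoint shared with multi-task peer prediction. Zheng, Yu and Chen (2021) showed that additional i.i.d. tasks help in one specific way: they let the sites and weights of a power diagram be affine in a tensor power of a marginal distribution. This gives mechanisms, whose payments are read off from the coefficients. It also gives impossibility results, because a perturbation of the distribution that is invisible to the payments must not change the truthful report. Both directions have analogues in our setting, where we obtain two groups of results.

**Norms.** For $1\le m<k$, Theorem 5.1 gives the following bounds on the optimal dimension.

| Setting | Optimal dimension |
|---|---|
| any continuous report | at least $(n-2)/(4m+2)$ |
| any nondegenerate scheme | at least $\lfloor n/2\rfloor$ |
| $m\ge(2k+2)/3$ | at most $\lceil n/2\rceil+1$ |
| $k$ odd and $m=k-1$ | at most $\lceil n/2\rceil$ |
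| $k$ large in terms of $n$ and $m$ | exactly $n-1$ |

Nondegeneracy holds under the usual invertible-Jacobian condition for estimating equations. For such schemes, fewer than $k$ observations can save half of the report, and never more. The saving comes from a loss that, for the $3$-norm, can be read as a power diagram whose weights are quadratic in a marginal distribution. The bound $\lfloor n/2\rfloor$ comes from counting Lagrange multipliers along a level set.

**Polynomial properties.** The obvious way to elicit a polynomial property is to elicit some polynomials of degree at most $m$ as means and then combine them. Theorem 4.7 shows that this method is optimal up to a polynomial that depends only on the degree of the property. Example 4.8 shows that a polynomial gap does occur.

### 1.1 Related work

**Single-observation setting.** Lambert et al. (2008) introduced elicitation complexity, and Lambert and Shoham (2009) characterized the elicitable finite properties by power diagrams. Frongillo and Kash (2021) developed the theory for identifiable reports, and Fissler and Ziegel (2016) related smooth losses to identification functions. Jia (2026) gives an unbounded gap between identification and identifiable elicitation for central moments.

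**Multi-observation setting.** The closest work is Casalaina-Martin et al. (2017). The model is theirs, as is the fact that level sets are zero sets of polynomials of degree at most $m$. Their lower bounds for $m>1$ concern one-dimensional reports or direct elicitation. Frongillo et al. (2019) apply multi-observation losses to regression. In peer prediction, Zheng et al. (2021) extend the single-task geometry of Frongillo and Witkowski (2017) to several tasks. Kong (2026) and Aznag et al. (2026) study which information measures can be paid with finitely many tasks. These peer prediction papers do not study the tradeoff with report dimension.

**Algebraic tools.** We use two measures of the complexity of a form, due to Birch (1962) and Schmidt (1985), and their comparison by Kazhdan, Lampert and Polishchuk (2024). We also borrow from Schmidt and from Kazhdan et al. the device of reading a sum of products off a Taylor expansion. The growth estimate in Lemma 4.4 is classical (see Broughton, 1988). The limiting argument in Theorem 4.6 is in the spirit of Bürgisser's (2004) treatment of multiple factors. The degree reduction in Theorem 4.7 resembles the regularization procedures of Green and Tao (2009) and Ananyan and Hochster (2020). For large $k$ we use the Wronskian argument of Voloch (1985) and Brownawell and Masser (1986).

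## 2 Problem Description

There are $n\ge2$ outcomes. Let $\Delta$ be the set of distributions on $[n]$ and let $\Delta^\circ$ be its interior. Write $N=n-1$. Unless stated otherwise, we use $p_1,\dots,p_N$ as coordinates, so that $\Delta^\circ$ is open in $\mathbb R^N$. A *property* is a function $F:\Delta\to\mathbb R$. The designer asks for a report in $\mathbb R^d$ and scores it against $m$ independent draws from $p$.

**Definition 2.1 (Scheme).** A *$(d,m)$-scheme* for $F$ consists of a continuous report map $\Gamma:\Delta\to\mathcal R\subseteq\mathbb R^d$, a link $\psi$ with $F=\psi\circ\Gamma$, and two further functions.

1. A loss $\ell:\mathcal R\times[n]^m\to\mathbb R$. For every $p$, its expectation $L(r,p)$ is uniquely minimized at $r=\Gamma(p)$.
2. An identification function $v:\mathcal R\times[n]^m\to\mathbb R^d$. Its expectation $V(r,p)$ is zero if and only if $r=\Gamma(p)$.

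This is the notion of Casalaina-Martin et al. (2017, Definitions 5 and 9). Their lower bounds assume that $\Gamma$ and $\psi$ are $C^\infty$. We only assume that $\Gamma$ is continuous, and every scheme that we construct meets their stronger requirement.

Some such assumption is needed. For an injection $\iota:\Delta\to\mathbb R$, the choice $L(r,p)=V(r,p)=\|p-\iota^{-1}(r)\|^2$ would otherwise elicit every property with one number and two observations.

Our sharpest bounds are for schemes in which the identification function detects first-order changes of the report.

**Definition 2.2 (Nondegeneracy).** A scheme is *nondegenerate* if there is a nonempty open set $O\subseteq\Delta^\circ$ on which $\Gamma$ is $C^1$ and
$$\ker D_pV(r,p)\subseteq\ker D\Gamma(p)\qquad\text{for all }p\in O\text{ and }r=\Gamma(p).\tag{1}$$

Suppose that $\Gamma$ and $V$ are $C^1$ and that $D_rV$ is invertible at the truthful report of one interior distribution. Differentiating $V(\Gamma(p),p)=0$ then gives (1) near that distribution.

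**Definition 2.3 (Frontier).** Let $\operatorname{elic}_m(F)$ be the least $d$ for which $F$ has a $(d,m)$-scheme. Let $\operatorname{elic}^*_m(F)$ be the least $d$ for which it has a nondegenerate one. The *(nondegenerate) frontier* is the set of coordinatewise minimal pairs $(d,m)$ for which a (nondegenerate) scheme exists.

## 3 Preliminary

We first recall how losses correspond to polynomials. We then collect the facts about forms that the lower bounds use.

### 3.1 Losses and tensor powers

**Lemma 3.1 (Casalaina-Martin et al., 2017).** A function of $p$ is the expectation of a function of $m$ independent draws if and only if it is a polynomial of degree at most $m$.

Indeed, such an expectation is linear in $p^{\otimes m}$. Conversely, $p_{i_1}\cdots p_{i_a}$ is the probability that the first $a$ draws are $i_1,\dots,i_a$. We can therefore specify a scheme by giving $L$ and $V$ as polynomials in $p$.

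For a polynomial $F$, let $\operatorname{plug}_m(F)$ be the least $s$ such that $F=P(q_1,\dots,q_s)$, where $P$ is a polynomial and each $q_i$ is a polynomial of degree at most $m$. Taking $L=\|r\|^2-2\langle r,q(p)\rangle$ and $V=r-q(p)$ shows that
$$\operatorname{elic}_m(F)\le\operatorname{elic}^*_m(F)\le\operatorname{plug}_m(F)\le N.\tag{2}$$

### 3.2 Strength and singular locus

For a smooth function $G$, let $G_p^{(j)}$ be the homogeneous part of degree $j$ of its Taylor series at $p$. If $G$ is a polynomial of degree $j$, this is its *leading form*, which does not depend on $p$.

Let $f$ be a real form of degree $j\ge2$ in $M$ variables.

- Its *strength* $\operatorname{str}(f)$ is the least $s$ such that $f=\sum_{i=1}^sA_iB_i$ for real forms $A_i,B_i$ of positive degree.
- Its *singular locus* is $\operatorname{Sing}f=\{u\in\mathbb C^M:\nabla f(u)=0\}$. We call $f$ *nonsingular* if $\operatorname{Sing}f=\{0\}$.
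- Its *Birch rank* is $b(f)=M-\dim\operatorname{Sing}f$.

**Lemma 3.2.** Let $j\ge2$.

1. If $G=\sum_{i=1}^sG_iH_i$, where all factors are smooth and vanish at $p$, then $\operatorname{str}(G_p^{(j)})\le(j-1)s$.
2. (Kazhdan et al., 2024) A real form $f$ of degree $j$ satisfies $b(f)\le2\operatorname{str}(f)$ and $\operatorname{str}(f)\le2(j-1)b(f)$.
3. Setting $q$ of the variables to zero lowers the Birch rank by at most $2q$.
4. A limit of forms of degree $j$ and Birch rank at most $\beta$ has Birch rank at most $\beta$.

These facts are known. Appendix A includes their short proofs.

## 4 Multi-observation Elicitability

In this section $F$ is a nonconstant polynomial. We give a sufficient condition for a scheme to exist, and then two necessary conditions. The second necessary condition leads to the characterization.

### 4.1 A sufficient condition

Suppose $F=\sum_{i=1}^sA_iB_i$. Eliciting every factor takes $2s$ numbers. One could try to elicit only the $B_i$, and use their reported values to score one further report about $F$. But the agent would then distort the first reports in order to improve the last score. The following loss allows for this distortion, and keeps the last report equal to $F$.

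**Theorem 4.1.** Suppose that $F=\sum_{i=1}^sA_iB_i+R$ on $\Delta$, where the $A_i$ and $R$ have degree at most $m$ and the $B_i$ have degree at most $m/2$. Then $\operatorname{elic}^*_m(F)\le s+1$.

*Proof.* Write $A=(A_i)_i$ and $B=(B_i)_i$. For a report $(r,\gamma)\in\mathbb R^s\times\mathbb R$, let
$$L(r,\gamma,p)=-2\langle r,A(p)\rangle-2\gamma R(p)+\|r-\gamma B(p)\|^2+\gamma^2.\tag{3}$$
This has degree at most $m$ in $p$. Expanding the squares gives
$$L=\|r-\gamma B-A\|^2+(\gamma-F)^2-\|A\|^2-F^2,$$
because the terms $2\gamma\langle A,B\rangle$ and $-2\gamma\langle A,B\rangle$ cancel. The last two terms do not depend on the report. So the unique minimizer is
$$\Gamma(p)=\big(A(p)+F(p)B(p),\ F(p)\big),$$
and the link is the last coordinate.

Let $V=\frac12\nabla_{(r,\gamma)}L$, which also has degree at most $m$ in $p$. As a function of the report, $L$ is quadratic with a positive definite Hessian. Hence $V$ vanishes exactly at $\Gamma(p)$, and its Jacobian in the report is invertible. The scheme is therefore nondegenerate. ∎

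**Example 4.2.** Let $F=\sum_ip_i^3$ with $n$ even, and split the outcomes into pairs. For a pair with probabilities $x$ and $y$, take $B_i=x+y$ and $A_i=x^2-xy+y^2$. Then $B$ is the marginal distribution of the pair containing the outcome. For fixed $B$, the loss (3) is a power distance from the point $A(p)$ to the site $-2r$, and the weights are affine in $B^{\otimes2}$. This is the structure that Zheng et al. (2021) found in multi-task payments.

### 4.2 Necessary conditions

#### 4.2.1 Nondegenerate schemes

A perturbation that is invisible to $V$ cannot change $F$. This is a first-order analogue of the robust stochastic relevance condition of Zheng et al. (2021).

**Proposition 4.3.** Suppose $F$ has a nondegenerate $(d,m)$-scheme, and let $S\subset\mathbb C$ be finite. Then there are a nonempty $C^1$ manifold $X\subseteq\Delta^\circ$ of dimension at least $N-d$, a number $c\notin S$, and polynomials $g_1,\dots,g_d$ of degree at most $m$, such that
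$$F(p)=c\quad\text{and}\quad\nabla F(p)\in\operatorname{span}\{\nabla g_i(p)\}_i\qquad\text{for all }p\in X.\tag{4}$$

*Proof.* Shrink $O$ so that $D\Gamma$ has constant rank on it. Since $F$ is not constant on $O$, we can choose $p^0\in O$ with $c=F(p^0)\notin S$. Let $r=\Gamma(p^0)$, $X=O\cap\Gamma^{-1}(r)$ and $g=V(r,\cdot)$.

By the constant rank theorem, $X$ is a manifold of dimension at least $N-d$, with tangent space $\ker D\Gamma(p)$ at $p$. We have $F=\psi(r)=c$ on $X$, so $\nabla F(p)$ is orthogonal to this tangent space. By (1), it is also orthogonal to $\ker Dg(p)$, which gives (4). ∎

This proof uses only condition (1) and the degree of $V$. It therefore also covers any $C^1$ report map elicited by a $C^2$ loss with a nonsingular Hessian at an interior minimizer. One takes $V=\nabla_rL$, whether or not this function identifies $\Gamma$ globally.

Condition (4) attaches Lagrange multipliers to each point of $X$. The main observation is that if $F$ has larger degree than the $g_i$, only finitely many points can share the same multipliers. So the number of equations bounds the dimension of $X$ as well as its codimension.

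**Lemma 4.4.** Let $G$ be a real polynomial in $M$ variables, of degree $k\ge2$, with a nonsingular leading form. Let $g_1,\dots,g_s$ be polynomials of degree less than $k$. Let $X\subseteq\mathbb R^M$ be a nonempty $C^1$ manifold on which $G=c$ and $\nabla G\in\operatorname{span}\{\nabla g_i\}_i$. If $c$ is not a critical value of $G$ on $\mathbb C^M$, then $\dim X\le s-1$.

*Proof.* Consider the complex algebraic set
$$Z=\Big\{(p,h)\in\mathbb C^M\times\mathbb C^s:\ G(p)=c,\ \ \nabla G(p)=\sum_ih_i\nabla g_i(p)\Big\},$$
and let $\pi:Z\to\mathbb C^s$ be the projection to $h$.

The gradient of the leading form has no zero on the unit sphere of $\mathbb C^M$. So there are $a,a'>0$ such that, for all large $\|p\|$,
$$\|\nabla G(p)\|\ge a\|p\|^{k-1}\qquad\text{and}\qquad\Big\|\sum_ih_i\nabla g_i(p)\Big\|\le a'\|h\|\,\|p\|^{k-2}.$$
Hence $\|p\|=O(1+\|h\|)$ on $Z$, and $\pi$ is proper in the Euclidean topology. Its fibers are compact affine algebraic sets, so they are finite. It follows that $\dim Z=\dim\pi(Z)$.

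The image $\pi(Z)$ is constructible, and it is closed because $\pi$ is proper. It does not contain $0$, because $c$ is not a critical value. A constructible subset of $\mathbb C^s$ of dimension $s$ is dense in the Euclidean topology. Therefore $\dim Z\le s-1$.

Finally, $X$ lies in the projection of $Z$ to $\mathbb C^M$. So it lies among the real points of an algebraic set of complex dimension at most $s-1$, and $\dim X\le s-1$. ∎

**Theorem 4.5.** If $F$ has degree $k>m$ and a nonsingular leading form, then $\operatorname{elic}^*_m(F)\ge(N+1)/2$.

*Proof.* A polynomial has finitely many complex critical values. Take these as $S$ in Proposition 4.3. Lemma 4.4 then gives $N-d\le d-1$. ∎

#### 4.2.2 General schemes

If $V$ vanishes to high order on a level set, Lagrange multipliers need not exist. We can still bound every Taylor form of $F$ of degree greater than $m$.

**Theorem 4.6.** If $F$ has a $(d,m)$-scheme, then
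$$b\big(F_p^{(j)}\big)\le(4j-2)\,d\qquad\text{for all }j>m\text{ and all }p\in\Delta^\circ.$$

The idea is to replace the equations of a level set by a penalty, which restores the multipliers. Once the multipliers and $d$ coordinates are frozen, the equations contribute nothing in degree $j$. Unfreezing these quantities adds only $2d$ products. We then let the penalty grow and use the fact that a bound on the Birch rank survives limits. The full proof is in Appendix B.

### 4.3 Characterization of the frontier

We can now compare arbitrary schemes with the plug-in schemes of Section 3.1.

**Theorem 4.7.** For every $k\ge2$ there is a constant $C_k$ such that, for all $n$ and $m$ and every polynomial property $F$ of degree $k$,
$$\operatorname{elic}_m(F)\le\operatorname{plug}_m(F)\le\big(2\operatorname{elic}_m(F)\big)^{C_k}.$$
For $m=k-1$ the relation is linear. If $f$ is the leading form of $F$, then
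$$\frac{b(f)}{4k-2}\le\operatorname{elic}_{k-1}(F)\le\operatorname{plug}_{k-1}(F)\le4(k-1)\,b(f)+1.$$

*Proof.* We begin with $m=k-1$. The lower bound is Theorem 4.6 with $j=k$. For the upper bound, write $F$ as a sum of $\operatorname{str}(f)$ products plus a polynomial of degree less than $k$. This uses $2\operatorname{str}(f)+1$ polynomials, and Lemma 3.2(2) applies.

Now let $m$ be arbitrary and put $d=\operatorname{elic}_m(F)\ge1$. We may assume $m<k$. By Theorem 4.6 and Lemma 3.2(2),
$$\operatorname{str}\big(F_p^{(j)}\big)\le\sigma:=8k^2d\qquad\text{for }m<j\le k\text{ and }p\in\Delta^\circ.\tag{5}$$

A *representation at level $j$* is an identity $F=P(z,w)$, where $P$ is a polynomial, $z$ is a list of polynomials of degree at most $j$, and $w$ is a list of polynomials of degree less than $j$. Its *size* is the combined length of the two lists.

*Claim.* Let $m<j\le k$. Suppose $F$ has a representation at level $j$ of size $s$, in which $P$ has degree $E\ge1$ in the variables $z$. Then it has one of size at most $20k^2ds^2$, in which the degree in $z$ is less than $E$ and the total degree of $P$ has at most doubled.

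To prove the claim, let $\lambda(p)=\nabla_zP(z(p),w(p))$. Let $z^{(j)}$ be the list of the degree-$j$ parts of $z$. Expand $P$ to first order around $(z(p),w(p))$. The remainder is a sum of $s$ products of polynomials that vanish at $p$. By Lemma 3.2(1), the form $F_p^{(j)}-\langle\lambda(p),z^{(j)}\rangle$ has strength at most $ks$. Together with (5), this gives
$$\operatorname{str}\langle\lambda(p),z^{(j)}\rangle\le\sigma+ks\qquad\text{for all }p\in\Delta^\circ.\tag{6}$$

Choose $p^1,\dots,p^u$ so that the vectors $\lambda(p^i)$ form a basis of the span of $\{\lambda(p):p\in\Delta^\circ\}$. Make an invertible linear change of variables from $z$ to $(z',z'')$, with $z'_i=\langle\lambda(p^i),z\rangle$ for $i\le u$. In the new variables, $\nabla_{z''}P$ vanishes at $(z'(p),z''(p),w(p))$ for every $p$.

By (6), each $z'_i$ is a sum of at most $\sigma+ks$ products of forms of degree less than $j$, plus one polynomial of degree less than $j$. Append all these polynomials to $w$, and substitute for $z'$. We obtain a representation $F=\tilde P(z'',\tilde w)$ of size at most
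$$s+s(2\sigma+2ks+1)\le20k^2ds^2.$$
The total degree has at most doubled, and the degree in $z''$ is at most $E$. Moreover, $\nabla_{z''}\tilde P$ vanishes at $(z''(p),\tilde w(p))$ for every $p$. Hence
$$\tilde P-\frac1E\sum_iz''_i\,\frac{\partial\tilde P}{\partial z''_i}$$
also represents $F$. By Euler's identity, its degree in $z''$ is less than $E$. This proves the claim.

Start at level $k$ with the list $z=(F)$. Apply the claim until $P$ does not depend on $z$. The list $w$ then gives a representation at level $j-1$, and we continue until we reach level $m$. The number of steps at a level is at most the total degree of $P$ on entering it, and each step at most doubles that degree. So the total number of steps is bounded in terms of $k$ alone, and the final size is at most $(2d)^{C_k}$. ∎

The exponent has to grow with $k$.

**Example 4.8.** Let the coordinates of $p$ be $x_1,\dots,x_s$, together with one coordinate $z_\alpha$ for each of the $M=\binom{s+k-2}{k-1}$ monomials $x^\alpha$ of degree $k-1$. Let $F=\sum_\alpha x^\alpha z_\alpha$. The function $V=(r-x,\ \gamma-\sum_\alpha r^\alpha z_\alpha)$ is affine in $p$. So the loss $L=\|V\|^2$ gives $\operatorname{elic}^*_2(F)\le s+1$.

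Now suppose $F=P(q_1,\dots,q_t)$ with each $q_i$ of degree at most two. Differentiating in $z$ at $z=0$ shows that the vector $(x^\alpha)_\alpha$ lies in the span of the vectors $\nabla_zq_i(x,0)$. Each of these is affine in $x$, so it stays in a fixed subspace of dimension at most $s+1$. The vectors $(x^\alpha)_\alpha$ span $\mathbb R^M$. Hence $\operatorname{plug}_2(F)\ge M/(s+1)$, which has order $s^{k-2}$ for fixed $k$.

## 5 Norms

We return to the question of Casalaina-Martin et al. (2017). Let $F_k(p)=\sum_{i=1}^np_i^k$. The $k$-norm and the Rényi entropy of order $k$ are smooth invertible functions of $F_k$, so all three have the same frontier. For $m\ge k$ the optimal dimension is $1$, by (2).

**Theorem 5.1.** Let $n\ge2$ and $1\le m<k$.

1. $\operatorname{elic}_m(F_k)\ge(n-2)/(4m+2)$.
2. $\lfloor n/2\rfloor\le\operatorname{elic}^*_m(F_k)\le n-1$.
3. If $m\ge(2k+2)/3$, then $\operatorname{elic}^*_m(F_k)\le\lceil n/2\rceil+1$. If $k$ is odd, then $\operatorname{elic}^*_{k-1}(F_k)\le\lceil n/2\rceil$.
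4. There is a number $k_0(n,m)$ such that $\operatorname{elic}_m(F_k)=\operatorname{elic}^*_m(F_k)=n-1$ for all $k\ge k_0(n,m)$.

Both bounds in part 2 are attained. The lower bound is exact when $k$ is odd, $n$ is even and $m=k-1$. The upper bound is exact in the range of part 4.

*Proof.* (1) Let $j=m+1$, so that $2\le j\le k$. At any $p\in\Delta^\circ$,
$$(F_k)_p^{(j)}(u)=\binom kj\Big[\sum_{i=1}^Np_i^{k-j}u_i^j+p_n^{k-j}\Big(-\sum_{i=1}^Nu_i\Big)^j\Big].$$
The singular locus of this form meets the hyperplane $\sum_iu_i=0$ only at the origin. It is a cone, so its dimension is at most one. The Birch rank is therefore at least $n-2$, and Theorem 4.6 gives $n-2\le(4m+2)d$.

(2) The upper bound is (2). For the lower bound, take $X$, $c$ and $g_1,\dots,g_d$ from Proposition 4.3. Regard $X$ as a subset of $\mathbb R^n$, and put
$$G=\sum_{i=1}^np_i^k,\qquad g_0=\sum_{i=1}^np_i-1.$$
By (4), at each point of $X$ the gradient $\nabla G$ lies in the span of $\nabla g_0,\dots,\nabla g_d$. The form $G$ is nonsingular on $\mathbb C^n$. Its only critical value is $0$, whereas $c>0$. Lemma 4.4 with $s=d+1$ gives $n-1-d\le d$, that is, $d\ge\lfloor n/2\rfloor$.

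(3) Split the outcomes into $\lceil n/2\rceil$ blocks, all of which are pairs except possibly one singleton. The form $x^k+y^k$ is a product of $\lfloor k/2\rfloor$ real quadratics, times $x+y$ if $k$ is odd. So the contribution of each block to $F_k$ has a real factor of every even degree up to $k$.

Let $a$ be the even number in $\{k-m,\ k-m+1\}$. Write the contribution of block $i$ as $A_iB_i$ with $\deg B_i=a$. Then $\deg A_i=k-a\le m$. If $3m\ge2k+2$, we also have $2a\le m$, so Theorem 4.1 applies.

If $k$ is odd and $m=k-1$, take $B_i$ to be the total probability of block $i$ instead. Let $t=\lceil n/2\rceil$. Since $\sum_iB_i=1$,
$$F_k=A_t+\sum_{i<t}(A_i-A_t)B_i.$$
Theorem 4.1 applies with $s=t-1$.

(4) If $d<n-1$, some level set contains an algebraic arc whose genus is bounded in terms of $n$ and $m$. For large $k$, the sum $\sum_ip_i^k$ cannot be constant on such an arc. The details are in Appendix C. ∎

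For $k=3$, the first case that was open, the nondegenerate frontier is determined exactly.

**Corollary 5.2.** For $n\ge4$, the nondegenerate frontier of the $3$-norm is
$$\{(n-1,\,1),\ \ (\lceil n/2\rceil,\,2),\ \ (1,\,3)\}.$$

*Proof.* If $m=1$ and $d<N$, the level set of $\Gamma$ through an interior point contains a segment. This contradicts the strict convexity of $F_3$, so the dimension for $m=1$ is $n-1$.

For $m=2$, Theorem 5.1 gives the upper bound, and it gives the lower bound when $n$ is even. Let $n$ be odd. The leading form of $F_3$ is the restriction of $\sum_{i=1}^nu_i^3$ to the hyperplane $\sum_{i=1}^nu_i=0$. At a singular point all the $u_i^2$ are equal. An odd number of terms $\pm u_1$ can sum to zero only if $u_1=0$. So the form is nonsingular, and Theorem 4.5 gives $d\ge n/2$. ∎

## 6 Discussion

For the $k$-norm, fewer than $k$ observations cannot make the report sublinear in the number of outcomes. For polynomial properties of bounded degree, no loss function improves on the plug-in method by more than a polynomial.

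Two finer questions about norms remain. First, for degenerate schemes our general upper and lower bounds differ by a factor of order $m$. We do not know whether degeneracy ever helps. Second, outside the cases in Theorem 5.1(3) and (4), we have not located the nondegenerate optimum for $m\ge2$ within the interval from $\lfloor n/2\rfloor$ to $n-1$. The smallest such case is $k=4$. It would also be interesting to find the best exponent in Theorem 4.7.

## A Missing Proofs in Section 3

*Proof of Lemma 3.2.* (1) We have $G_p^{(j)}=\sum_i\sum_{a=1}^{j-1}(G_i)_p^{(a)}(H_i)_p^{(j-a)}$.

(2) If $f=\sum_{i\le s}A_iB_i$, then $\operatorname{Sing}f$ contains the common zeros of the $2s$ factors. These form a cone of codimension at most $2s$.

For the other inequality, let $b=b(f)$. Choose a point $v$ near which $\operatorname{Sing}f$ is a complex manifold of codimension $b$, given in local coordinates by $z_1=\dots=z_b=0$. Both $f$ and $\nabla f$ vanish on this manifold. So locally $f=\sum_{i\le b}z_iH_i$, where the $H_i$ are holomorphic and vanish at $v$. Since $f_v^{(j)}=f$, the identity in (1) writes $f$ as a sum of $(j-1)b$ products of complex forms. Taking real parts at most doubles the number of products.

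(3) Let $f'$ be the restriction. The points of $\operatorname{Sing}f'$ at which the other $q$ partial derivatives of $f$ vanish belong to $\operatorname{Sing}f$. These $q$ equations are homogeneous of positive degree, so $\dim\operatorname{Sing}f\ge\dim\operatorname{Sing}f'-q$. Since $f'$ has $q$ fewer variables, $b(f)\le b(f')+2q$.

(4) We have $b(f)>\beta$ if and only if some complex subspace of dimension $\beta+1$ meets $\operatorname{Sing}f$ only at the origin. This says that $\nabla f$ has no zero on the unit sphere of that subspace, which is an open condition on $f$. ∎

## B Missing Proofs in Section 4

We use the following standard facts (Bochnak et al., 1998).

- Sets defined by first-order formulas over the reals are semialgebraic. The size of the resulting description is bounded in terms of the size of the formula.
- A semialgebraic set of dimension $e$ is an $e$-dimensional smooth manifold near some of its points. Its topological dimension is $e$. If it has empty interior, it is null and nowhere dense.
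- A semialgebraic function on an open set is analytic outside the zero set of a nonzero polynomial.
- A semialgebraic function of $t>0$ has a limit in $[-\infty,\infty]$ as $t\downarrow0$.

We also use Hurewicz's theorem: a continuous map from a closed $N$-dimensional ball to $\mathbb R^d$ has a fiber of dimension at least $N-d$ (Hurewicz and Wallman, 1941).

### B.1 Two lemmas

**Lemma B.1.** Let $F$ be a nonconstant polynomial with a $(d,m)$-scheme, where $d<N$. Let $O\subseteq\Delta^\circ$ be an open ball. After reordering the coordinates, we can write $p=(x,y)\in\mathbb R^e\times\mathbb R^{N-e}$ with $N-d\le e<N$, so that the following holds.

There are an open box $I$ and a closed box $J$ with $I\times J\subseteq O$, and polynomials $g=(g_1,\dots,g_d)$ of degree at most $m$. The zero set of $g$ in $I\times J$ is the graph of a function $y^0:I\to\operatorname{int}J$, and $F$ is constant on this graph.

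*Proof.* By Hurewicz's theorem, some level set $X=O\cap\Gamma^{-1}(r)$ has dimension $e\ge N-d$. It is the zero set of $g=V(r,\cdot)$ in $O$, so it is semialgebraic. Since $F$ is constant on $X$, we have $e<N$. Near a point where $X$ is an $e$-dimensional manifold, it is a graph over $e$ of the coordinates. ∎

**Lemma B.2.** Let $I$ be an open box and let $j\ge1$. Let $\varphi$ be semialgebraic and smooth on $I\times(0,t_0)$. Suppose that for every $x\in I$ we have $\varphi(x,t)\to c$ as $t\downarrow0$, where $c$ is a constant. Then on some open sub-box of $I$, all $x$-derivatives of $\varphi$ of orders $1,\dots,j$ tend to zero pointwise.

*Proof.* By induction it suffices to treat a single derivative $\partial_i\varphi$. The set of $x$ at which it does not tend to zero is semialgebraic. It is the union, over integers $\nu>1/t_0$ and both signs, of the semialgebraic sets
$$\{x:\ \pm\,\partial_i\varphi(x,t)\ge1/\nu\text{ for all }t<1/\nu\}.$$
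Suppose one of these contains a segment parallel to the $i$-th axis. Then the values of $\varphi$ at the two endpoints stay a fixed distance apart as $t\downarrow0$, although both tend to $c$. This is impossible, so each of the sets has empty interior and is null. Their union is null and semialgebraic, hence nowhere dense. Some sub-box avoids it. ∎

### B.2 Proof of Theorem 4.6

Fix $j>m$. If $d\ge N$, the bound is trivial. Otherwise, by Lemma 3.2(4), it suffices to find one point satisfying the bound in each open ball $O\subseteq\Delta^\circ$. Apply Lemma B.1, and let $c$ be the value of $F$ on the graph.

For $x\in I$ and $t>0$, define
$$\varphi(x,t)=\min_{y\in J}\Big[F(x,y)+\frac{\|g(x,y)\|^2}{2t}\Big].$$
Let $y(x,t)$ be the lexicographically first minimizer. Both functions are semialgebraic.

The choice $y=y^0(x)$ shows that $\varphi\le c$. Since $F$ is bounded, $\|g(x,y(x,t))\|^2=O(t)$. By compactness of $J$, it follows that $y(x,t)\to y^0(x)$ as $t\downarrow0$. The inequalities $F(x,y(x,t))\le\varphi(x,t)\le c$ then give $\varphi(x,t)\to c$.

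The functions $\varphi$ and $y$ are analytic outside the zero set of a nonzero polynomial. Write this polynomial as $t^aQ(x,t)$ with $Q(\cdot,0)\not\equiv0$. Shrink $I$ around a point at which $Q(\cdot,0)\ne0$. Then both functions are analytic on $I\times(0,t_0)$ for some $t_0>0$. By Lemma B.2, there is $x^*\in I$ with
$$\varphi(\cdot,t)_{x^*}^{(j)}\to0\qquad\text{as }t\downarrow0.\tag{7}$$

Fix $t<t_0$ small enough that $y(x^*,t)\in\operatorname{int}J$. For $w=(y,h)\in\mathbb R^{N-e}\times\mathbb R^d$, let
$$\Lambda(x,w)=F(x,y)+\langle h,g(x,y)\rangle-\tfrac t2\|h\|^2.$$
Define
$$w(x)=\big(y(x,t),\ g(x,y(x,t))/t\big),\qquad w^*=w(x^*).$$
Then $\Lambda(x,w(x))=\varphi(x,t)$. We also have $\nabla_w\Lambda(x^*,w^*)=0$. The $h$-derivative vanishes by the definition of $w$. The $y$-derivative vanishes by the first-order condition at an interior minimizer.

Since $\Lambda$ is a polynomial, there are polynomials $H_l$ with
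$$\Lambda(x,w)-\Lambda(x,w^*)=\sum_l(w_l-w_l^*)H_l(x,w).$$
They satisfy $H_l(x^*,w^*)=\partial_{w_l}\Lambda(x^*,w^*)=0$. The vector $w$ has at most $2d$ entries. Substituting $w=w(x)$ shows that $\varphi(x,t)-\Lambda(x,w^*)$ is a sum of at most $2d$ products of smooth functions that vanish at $x^*$. By Lemma 3.2(1) and (2), its Taylor form of degree $j$ at $x^*$ has Birch rank at most $4(j-1)d$.

Because $g$ has degree at most $m<j$, this Taylor form equals
$$\varphi(\cdot,t)_{x^*}^{(j)}-F\big(\cdot,y(x^*,t)\big)_{x^*}^{(j)}.$$
Let $t\downarrow0$ and put $p=(x^*,y^0(x^*))\in O$. By (7) and Lemma 3.2(4), the restriction of $F_p^{(j)}$ to the $x$-variables has Birch rank at most $4(j-1)d$. There are at most $d$ other variables. So Lemma 3.2(3) gives
$$b\big(F_p^{(j)}\big)\le4(j-1)d+2d=(4j-2)d.\qquad∎$$

## C Missing Proofs in Section 5

*Proof of Theorem 5.1(4).* Suppose $F_k$ has a $(d,m)$-scheme with $d<N$. We bound $k$ in terms of $n$ and $m$. We may assume $k\ge n$.

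We first find a curve of bounded genus. Apply Lemma B.1 and fix all the $x$-coordinates except one, which we call $p_1$. This gives an arc in $\Delta^\circ$, parametrized by $p_1$, on which $F_k$ equals a constant $c$. The arc is defined by $\|g\|^2=0$ and $O(n)$ linear conditions. By quantifier elimination, each $p_i$ with $2\le i\le N$ satisfies a nonzero polynomial equation $Q_i(p_1,p_i)=0$ on the arc, of degree at most some $E=E(n,m)$.

On a sub-arc all coordinates are analytic in $p_1$. The Zariski closure of this sub-arc is an irreducible complex curve. It is a component of the common zero set of the $Q_i$, since that set is finite over all but finitely many values of $p_1$. By Bézout's inequality, the curve has degree at most $E^N$. Its smooth projective model therefore has genus $\mathfrak g\le E^{2N}$.

Next we find a linear relation. On the curve, $\sum_ip_i^k-c\cdot1^k=0$. Group the functions $p_1,\dots,p_n,1$ into classes of proportional functions. All the constants of proportionality are positive, because the functions are positive on the arc. The class of $p_1$ does not contain $1$, so its terms do not cancel. Hence the $k$-th powers of some pairwise nonproportional functions are linearly dependent.

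Choose a minimal dependent set $w_1^k,\dots,w_s^k$. Then $s\le n+1$. Also $s\ge3$, since a function with a constant $k$-th power is constant. Regard $w_1,\dots,w_s$ as sections, with no common zero, of a line bundle of degree $\delta\ge1$.

Finally we count the zeros of a Wronskian. By minimality, the Wronskian of any $s-1$ of the $w_i^k$ is nonzero. Up to a nonzero constant, it does not depend on which one is omitted. It is a section of a line bundle of degree
$$k(s-1)\delta+(s-1)(s-2)(\mathfrak g-1).$$
At any given point of the curve, omit a section that does not vanish there. The column of each remaining $w_i^k$ is divisible by $w_i^{k-s+2}$. So the Wronskian has at least $s(k-s+2)\delta$ zeros, counted with multiplicity. Comparing the two counts gives
$$k\delta\le s(s-2)\delta+(s-1)(s-2)(\mathfrak g-1).$$
Therefore $k\le(n+1)^2(1+E^{2N})$. For larger $k$, every scheme has $d\ge n-1$, and (2) gives equality. ∎
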